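# Failure of quasi-simplicity for real hyperkähler and Calabi–Yau manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deformation class of a real $K3$-surface is determined by the diffeomorphism type of its real structure. We show that this fails for both higher dimensional analogs of $K3$-surfaces. Hyperkähler manifolds of generalized Kummer type carry arbitrarily many real structures that are pairwise diffeomorphic but not deformation equivalent, and a family of simply connected Calabi–Yau threefolds carries two. We also construct arbitrarily large collections of diffeomorphic Enriques manifolds that are not deformation equivalent. These results concern Kähler deformations. A further example, in dimension three and Kodaira dimension zero, is valid for arbitrary complex deformations.

## 1. Introduction

### 1.1. Questions

A deformation class of complex manifolds is *quasi-simple* if any two of its real members with diffeomorphic real structures are equivariantly deformation equivalent. By Nikulin's work [Ni], $K3$-surfaces are quasi-simple, and so are all Kähler surfaces of Kodaira dimension zero, see [DIK1, §1.2].

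Degtyarev, Itenberg, and Kharlamov [DIK1] studied two properties of finite group actions on $K3$-surfaces: finiteness of the number of deformation classes, and quasi-simplicity. They proved the former in general. They proved the latter, up to complex conjugation, for a large class of actions, including all holomorphic ones. Later they extended finiteness to real hyperkähler manifolds of any dimension [DIK2]. Here we address the other property:

- are hyperkähler manifolds quasi-simple, for real structures or for holomorphic actions?
- are real Calabi–Yau threefolds quasi-simple?

We answer both questions in the negative.

### 1.2. Related results

Kharlamov and Kulikov [KK] found diffeomorphic but deformation inequivalent real structures on Campedelli surfaces, which are of general type. They compare different smoothings of one singular variety, an idea going back to Manetti and used here as well. We know of no earlier example with vanishing real first Chern class.

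Joumaah [Jo] showed that non-symplectic involutions of hyperkähler manifolds of $K3^{[n]}$ type are distinguished up to deformation by chambers in the invariant lattice; see also [OW] and [CCC]. We use the same invariant. The difficulty is to show that different chambers can give the same smooth action. Birational hyperkähler manifolds are diffeomorphic by Huybrechts' theorem [Hu], but the diffeomorphism cannot in general be made equivariant, since a flop may change the topology of the fixed locus.

The automorphisms in Section 3 are those used by Oguiso and Schröer [OS] and by Boissière, Nieper-Wißkirchen, and Sarti [BNS] to construct Enriques manifolds. The birational models of generalized Kummer varieties are described in general by Yoshioka [Yo]; we construct those that we need directly. The threefolds in Section 4 are quotients of Schoen's fiber products [Sch].

### 1.3. Terminology convention

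A *real manifold* is a compact complex manifold with an anti-holomorphic involution. Two real manifolds, or two manifolds with a group action, are *diffeomorphic* if they are equivariantly diffeomorphic. They are *deformation equivalent* if they are connected by a chain of smooth equivariant families, as in [DIK1, §1.5]. Unless stated otherwise, all members of these families are **Kähler**. For $K3$-surfaces this is automatic, and for hyperkähler manifolds it is the setting of [DIK2].

A *hyperkähler manifold* is a simply connected compact Kähler manifold whose space $H^{2,0}$ is spanned by a symplectic form $\sigma$. It is *of type* $\mathrm{Kum}_n$ if it is a deformation of a generalized Kummer variety of dimension $2n$. An *Enriques manifold* is a quotient of a hyperkähler manifold by a nontrivial free holomorphic action of a finite group.

### 1.4. The principal results

**1.4.1. Theorem.** *For each odd $n\ge3$, there exist $(n+3)/2$ real projective hyperkähler manifolds of type $\mathrm{Kum}_n$ that are pairwise diffeomorphic and pairwise not deformation equivalent. They can be chosen with or without real points.*

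**1.4.2. Theorem.** *Let $n\ge2$, and let $d\in\{2,3\}$ divide $n+1$. There exist at least $(n+2)/2$ projective manifolds of type $\mathrm{Kum}_n$ with holomorphic $\mathbb Z_d$-actions that are pairwise diffeomorphic and pairwise not deformation equivalent, even up to complex conjugation and automorphisms of the group. The actions can be chosen free.*

**1.4.3. Corollary.** *There exist diffeomorphic Enriques fourfolds that are not deformation equivalent, even up to complex conjugation. The number of deformation classes of Enriques manifolds in one diffeomorphism class is unbounded as the dimension grows.*

**1.4.4. Theorem.** *There exist two real simply connected projective Calabi–Yau threefolds that are deformation equivalent over $\mathbb C$ and diffeomorphic as real manifolds, but not deformation equivalent as real manifolds. Their Hodge numbers are $h^{1,1}=37$ and $h^{2,1}=1$.*

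**1.4.5. Theorem.** *There exist seven real projective threefolds with $3K=0$ that are deformation equivalent over $\mathbb C$ and diffeomorphic as real manifolds, but pairwise not deformation equivalent as real manifolds, even if non-Kähler members are allowed in the families.*

*Remark.* By the results quoted in 1.1, dimension three in 1.4.4 and 1.4.5, and dimension four in 1.4.2, are the smallest possible. In 1.4.1–1.4.4 we make no claim about chains passing through non-Kähler manifolds. We do not treat manifolds of $K3^{[n]}$ type, nor the case of anti-holomorphic actions on $K3$-surfaces left open in [DIK1].

### 1.5. Idea of the proof

Consider a family over a disk with coordinate $t$, with singular central fiber and with a symmetry acting on $t$. Invariant fibers may be unable to go around $t=0$. However, one can replace a fiber with a smooth submanifold $\{t=\varepsilon\mu\}$, where $\mu$ is a function on the total space transforming in the same way as $t$. If $\mu$ does not vanish at the singular points, this submanifold is invariant and avoids them. Thus, a wall of the moduli space is invisible to topology whenever the singular locus admits a suitable equivariant map to the circle.

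For generalized Kummer varieties, such a map comes from a translation of an elliptic curve, and it serves many consecutive walls at once. For the Calabi–Yau threefolds, the singular locus is a pair of conjugate nodes.

### 1.6. Contents of the paper

Section 2 contains two criteria for equivariant diffeomorphism. In Section 3 we prove 1.4.1–1.4.3. Theorems 1.4.4 and 1.4.5 are proved in Sections 4 and 5, respectively.

### 1.7. Common notation

The Beauville–Bogomolov form is written $x\cdot y$, and $\operatorname{NS}$ is the Néron–Severi group. We let $S_{\mathbb R}=S\otimes\mathbb R$, and $\Delta\subset\mathbb C$ is a small disk about $0$. We repeatedly use the equivariant Ehresmann theorem: the fibers of a proper invariant submersion onto an interval are equivariantly diffeomorphic.

## 2. Invisible walls

### 2.1. Conjugate singular points

**2.1.1. Lemma.** *Let $\mathcal X$ be a complex manifold with an anti-holomorphic involution $c$, and let $t\colon\mathcal X\to\Delta$ be a proper holomorphic map with $t\circ c=\bar t$. Assume that $t$ has finitely many critical points, all over $0$ and none fixed by $c$. Then the fibers over $\varepsilon$ and $-\varepsilon$, for small $\varepsilon>0$, are diffeomorphic real manifolds.*

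*Proof.* Choose a smooth function $\mu$ with $\mu\circ c=\bar\mu$ that equals $i$ or $-i$ near each critical point. For small $(s,r)\in\mathbb R^2\smallsetminus0$, consider the compact $c$-invariant set $\{t=s+r\mu\}$. Near the critical points, it is part of the nonsingular fiber over $s\pm ir\ne0$. Elsewhere, $t-r\mu$ is a small perturbation of a submersion. Hence, these sets form a smooth proper equivariant family over a punctured disk in $\mathbb R^2$. It remains to join $(\varepsilon,0)$ to $(-\varepsilon,0)$. ∎

### 2.2. Equivariant flops

We use the following theorem of Namikawa [Na1, Theorem 2.2]. Let $g\colon X\to Y$ be a birational morphism from a projective hyperkähler manifold onto a normal projective variety. Then the Kuranishi spaces $\operatorname{Def}X$ and $\operatorname{Def}Y$ are smooth and of equal dimension. There is a natural map $\operatorname{Def}X\to\operatorname{Def}Y$, covered by a morphism of the Kuranishi families extending $g$.

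If $g$ is *small*, i.e., its exceptional locus $Z$ has codimension at least two, this map is an isomorphism. Indeed, a tangent vector in the kernel of its differential gives a trivial first order deformation of $X\smallsetminus Z$, and the restriction $H^1(X,T_X)\to H^1(X\smallsetminus Z,T_X)$ is injective. Moreover, neither $X$ nor $Y$ has nonzero vector fields, so that both families are universal.

**2.2.1. Theorem.** *Let $g_\pm\colon X_\pm\to Y$ be small birational morphisms from projective hyperkähler manifolds onto a normal projective variety. Let $\iota$ be an automorphism of $Y$ of finite order that lifts to $X_\pm$, acts identically on $\operatorname{NS}(X_\pm)$, and multiplies $\sigma$ by $\rho\ne1$. Let $B\subset Y$ be a closed invariant subset over whose complement both $g_\pm$ are isomorphisms. Assume that there is a continuous map $\mu\colon B\to S^1\subset\mathbb C$ with $\mu\circ\iota=\rho\mu$. Then $(X_+,\iota)$ and $(X_-,\iota)$ are diffeomorphic.*

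*Proof.* Identify $\operatorname{Def}X_+=\operatorname{Def}Y=\operatorname{Def}X_-$. By universality, $\iota$ acts on this germ and, compatibly, on the three families. Choose coordinates in which its action on the germ is linear.

The tangent space of the germ is $\operatorname{Hom}(H^{2,0},H^{1,1})$ for either of $X_\pm$. Since $\rho\ne1$, the invariant part of $H^2(X_\pm;\mathbb Q)$ is of type $(1,1)$, so it equals $\operatorname{NS}(X_\pm)\otimes\mathbb Q$. Hence, the $\rho$-eigenspace of the tangent space is $\operatorname{Hom}(H^{2,0},\operatorname{NS}(X_\pm)\otimes\mathbb C)$. In this eigenspace, choose a vector $v$ such that $v(\sigma)\cdot z\ne0$ for all nonzero $z\in\operatorname{NS}(X_\pm)$. This excludes only countably many hyperplanes. Restricting the families to a small disk in the line $\mathbb Cv$, we obtain equivariant proper morphisms
$$\mathcal X_+\xrightarrow{G_+}\mathcal Y\xleftarrow{G_-}\mathcal X_-$$
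over $\Delta$, with $\iota$ acting on $\Delta$ by $t\mapsto\rho t$.

We claim that, after shrinking $\Delta$, both $G_\pm$ are isomorphisms over $\mathcal Y\smallsetminus B$, where $B$ lies in the central fiber. By the choice of $v$, no nonzero rational class is orthogonal to the periods $\sigma_t$ for all $t$. Hence, for $t$ outside a countable set, the Kähler manifolds $X_{\pm,t}$ contain no curves.

The space $\mathcal Y$ is normal and the maps $G_\pm$ are bimeromorphic. Therefore, they are isomorphisms outside the analytic sets $\mathcal B_\pm\subset\mathcal Y$ over which their fibers have positive dimension. Such fibers are Moishezon and thus contain curves. It follows that the images of $\mathcal B_\pm$ in $\Delta$ are countable analytic sets, and we may assume that they lie in $\{0\}$. Then $\mathcal B_\pm\subset B$, as claimed.

Extend $\mu$ continuously to $\mathcal Y$ and approximate it by a smooth function, i.e., by one that is smooth in local embeddings of $\mathcal Y$. After averaging, we get a smooth function $\mu\colon\mathcal Y\to\mathbb C$ with $\mu\circ\iota=\rho\mu$ and without zeros on $B$. Put
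$$M^\pm_\varepsilon=\{t=\varepsilon\,\mu\circ G_\pm\}\subset\mathcal X_\pm .$$
These sets are $\iota$-invariant. Since $t$ is a proper submersion on $\mathcal X_\pm$, for small $\varepsilon\ge0$ they form smooth proper families. Hence, $M_\varepsilon^\pm$ is equivariantly diffeomorphic to $M^\pm_0=X_\pm$.

For $\varepsilon>0$, the set $\{t=\varepsilon\mu\}\subset\mathcal Y$ is disjoint from $B$, where $t=0$ and $\mu\ne0$. Therefore, $G_-^{-1}G_+$ restricts to an equivariant diffeomorphism $M^+_\varepsilon\to M^-_\varepsilon$. ∎

## 3. Generalized Kummer varieties

### 3.1. The chamber of an action

Amerik and Verbitsky [AV] distinguish, on each hyperkähler manifold, a set of $(1,1)$-classes of negative square, called *MBM classes*, with the following properties:

- an MBM class remains MBM under any parallel transport after which it is of type $(1,1)$;
- the Kähler cone is a connected component of the complement, in the positive cone, of the hyperplanes orthogonal to the MBM classes.

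Let $\mathcal W\subset H^2(X;\mathbb Z)$ be the set of classes that become MBM after some parallel transport. This set is invariant under parallel transport, and its $(1,1)$-elements are the integral MBM classes of $X$.

Let $\iota$ be either a real structure on $X$ or a finite order automorphism with $\iota^*\sigma\ne\sigma$. Let $S\subset H^2(X;\mathbb Z)$ be the invariant lattice of $\iota^*$. It has signature $(1,*)$. Choose a vector $x\in S_{\mathbb R}$ of positive square as follows:

- in the holomorphic case, $x$ is an invariant Kähler class;
- in the real case, $x=\operatorname{Re}\sigma$, where $\sigma$ is normalized by $\iota^*\sigma=\bar\sigma$.

In both cases, $z\cdot x\ne0$ for all $z\in\mathcal W\cap S$. In the holomorphic case this holds because $S\subset H^{1,1}$. In the real case, $z$ is orthogonal to the anti-invariant class $\operatorname{Im}\sigma$ and to an anti-invariant Kähler class. If also $z\cdot x=0$, then $z$ would be an MBM class orthogonal to a Kähler class, which is impossible.

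Define the *chamber* $\mathcal K\subset S_{\mathbb R}$ as the set of vectors $x'$ such that $x'\cdot x'>0$, $x'\cdot x>0$, and $(z\cdot x')(z\cdot x)>0$ for all $z\in\mathcal W\cap S$.

**3.1.1. Lemma.** *Up to isometry, the pair $(S,\pm\mathcal K)$ is a deformation invariant of $(X,\iota)$. It does not change under complex conjugation of $X$. If $\iota$ is holomorphic and $S=\operatorname{NS}(X)$, then $\mathcal K$ is the ample cone.*

*Proof.* The invariant Kähler classes form a convex set, and in the real case $x$ is unique up to a real factor. In a family, $x$ can locally be chosen continuously. As the products $z\cdot x$ never vanish, their signs are constant. The conjugate manifold belongs to a twistor family of $X$, so it has the same set $\mathcal W$. The last statement follows from the description of the Kähler cone above. ∎

### 3.2. The construction

Let $N=n+1\ge3$, let $d\in\{2,3\}$ divide $N$, and put $\rho=\exp(2\pi i/d)$. Take non-isogenous elliptic curves $E$ and $F$ such that $E$ admits multiplication by $\rho$. Put $A=E\times F$, and let $X\subset A^{[N]}$ be the generalized Kummer variety, consisting of the subschemes of length $N$ with sum zero.

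By [Be], the lattice $S=\operatorname{NS}(X)$ has a basis $e,f,\delta$. Here $e$ and $f$ are induced by the classes of $\mathrm{pt}\times F$ and $E\times\mathrm{pt}$, and $2\delta$ is the exceptional divisor of the Hilbert–Chow morphism. For a class
$$x=\alpha e+\beta f-\nu\delta\qquad\text{one has}\qquad x\cdot x=2(\alpha\beta-N\nu^2).$$
If $\alpha>0$, we call $\nu/\alpha$ the *slope* of $x$. Put $h(s)=e-s\delta$. For a line bundle $M$ on $A$, the tautological bundle $M^{[N]}$ has first Chern class $c_1(M)-\delta$.

Choose $a\in E$ with $Na=0$ and $b\in F$ of order $d$. The automorphism
$$(p,y)\longmapsto(\rho p+a,\;y+b)$$
of $A$ has order $d$ and induces an automorphism $\iota$ of $X$. One has $\iota^*\sigma=\rho\sigma$, and the invariant lattice of $\iota$ is $S$.

The projection to $F$ defines a Lagrangian fibration
$$\pi\colon X\to P=|N\cdot0_F|\cong\mathbb P^n,\qquad\pi^*\mathcal O(1)=f.$$
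All its fibers have dimension $n$, see [Ma]. The automorphism $\iota$ acts on $P$ by translating divisors by $b$.

Let $U_m\subset P$ be the open set of divisors all of whose multiplicities are at most $m$. For $m<N$, its complement has codimension $m$. Put
$$m_0=\max(2,\lfloor N/2\rfloor),\qquad D=P\smallsetminus U_{m_0}.$$

**3.2.1. Lemma.** *There is a continuous map $\mu\colon D\to S^1$ with $\mu\circ\iota=\rho\mu$.*

*Proof.* A divisor in $D$ has exactly one point of multiplicity greater than $m_0$, since $2(m_0+1)>N$. This point depends continuously on the divisor, so we get an equivariant map $D\to F$. Compose it with a character $F\to S^1$ taking $b$ to $\rho$. ∎

**3.2.2. Lemma.** *For rational $s$ with $0<s<1/m$, the class $h(s)$ is $\pi$-ample over $U_m$.*

*Proof.* For small $s>0$ the class $h(s)+f$ is ample on $X$, and $f$ is trivial on the fibers of $\pi$. Hence, it suffices to show that $me-\delta$ is nef on the fibers over $U_m$.

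Let $C$ be an irreducible curve in such a fiber, and let $Z\in C$. Take $M=M_E\boxtimes M_F$, where $M_E$ is generic of degree $m$ and $M_F$ has large degree. For $y\in F$, the scheme $Z\cap(E\times y)$ is a divisor of degree at most $m$ on $E$. Therefore, $H^0(M_E)$ surjects onto the sections of $M_E$ over this divisor. By Nakayama's lemma over the local rings of $F$, and since $\deg M_F$ is large, $H^0(A,M)$ surjects onto $H^0(Z,M|_Z)$.

Thus, $\det M^{[N]}$ has a section not vanishing at $Z$. Its degree on $C$, which equals that of $me-\delta$, is nonnegative. ∎

**3.2.3. Lemma.** *For $m_0\le m\le N$, the open set $\pi^{-1}(U_m)$ contains three complete curves on which $\alpha e+\beta f-\nu\delta$ has degrees*
$$\nu,\qquad\alpha-m\nu,\qquad\beta-N\nu .$$

*Proof.* The first curve is a general fiber of the exceptional divisor. It lies over $U_2$.

For the other two, let $C\subset A$ be an elliptic curve with a base point free pencil $\phi\colon C\to\mathbb P^1$ of degree $k$. Add to its members $N-k$ constant points outside $C$, so that the total sum is zero. This gives a rational curve in $X$, on which $c_1(M)-\delta$ has degree
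$$\deg\phi_*(M|_C)=\deg M|_C-k .$$
For the second curve, take $C=E\times y$ and $k=m$, and put the constant points in pairwise distinct fibers of $A\to F$. For the third, take $C=0\times F$ and a general line in $P$. This line misses $D$, which has codimension at least two. ∎

### 3.3. The birational models

**3.3.1. Proposition.** *For each $m$ with $m_0\le m\le N$, there is a projective hyperkähler manifold $X_m\to P$, birational to $X$ over $P$, with the following properties:*

1. *the birational map is an isomorphism over $U_m$; in particular, $X_N=X$;*
2. *$X_m$ has an ample class whose slope lies in the interval $\bigl(\frac1{m+1},\frac1m\bigr)$;*
3. *$\iota$ acts biregularly on $X_m$, and $(X_m,\iota)$ is diffeomorphic to $(X,\iota)$.*

*Proof.* Pick a rational $s$ in the interval in (2). By 3.2.2, the class $h=h(s)$ is $\pi$-big. Choose an effective $\mathbb Q$-divisor $H\sim_{\mathbb Q}h+\beta f$ with $\beta\gg0$, and a small rational $\varepsilon>0$ such that $(X,\varepsilon H)$ is klt. By [BCHM, Corollary 1.4.2], the minimal model program with scaling for this pair over $P$ terminates. Since $K_X=0$, it ends with a model $X_m$ on which $h$ is nef over $P$.

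Every curve contracted in this program has negative $h$-degree. By 3.2.2 and induction, it lies over $P\smallsetminus U_m$, and each step is an isomorphism over $U_m$. The preimage of $P\smallsetminus U_m$ has codimension at least two. Hence, each step is a flop $X_+\to Y\leftarrow X_-$ over $P$.

Smoothness is preserved by flops of projective symplectic varieties with $\mathbb Q$-factorial terminal singularities [Na2, Corollary 1]. Thus, all the models are hyperkähler manifolds. They are of type $\mathrm{Kum}_n$, and their second cohomology lattices are naturally identified, see [Hu]. This proves (1).

To prove (2), add to $h$ a small ample class of $X_m$ and a large multiple of $f$.

On each model, $\iota$ is an isomorphism in codimension one preserving all divisor classes, including the ample ones. Hence, it is biregular, and it descends to each intermediate variety $Y$. Let $B\subset Y$ be the preimage of $D$, and pull back to $B$ the map given by 3.2.1. Theorem 2.2.1 then applies to every flop in the sequence, which proves (3). ∎

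### 3.4. Comparing the chambers

Let $\mathcal K_m\subset S_{\mathbb R}$ be the ample cone of $X_m$.

**3.4.1. Proposition.** *For $m\ne m'$, no isometry of $S$ takes $\mathcal K_m$ to $\pm\mathcal K_{m'}$.*

*Proof.* The curves of 3.2.3 persist in $X_m$, with the same degrees. Hence, on $\mathcal K_m$ one has
$$\nu>0,\qquad\alpha>m\nu,\qquad\beta>N\nu. \tag{$*$}$$
In particular, all slopes in $\mathcal K_m$ lie in $(0,1/m)$. By 3.3.1(2), some of them exceed $1/(m+1)$. Therefore, the sets of slopes of the cones $\mathcal K_m$ are pairwise distinct subsets of $(0,1/2)$.

Next, consider the isotropic rays in the closure of $\mathcal K_m$. If $\nu>0$, the non-strict form of $(*)$ gives $\alpha\beta\ge mN\nu^2>N\nu^2$. Thus, the only candidates are the rays of $e$ and $f$. The class $f$ is nef on every $X_m$, and $e$ is nef on $X_N=X$.

For $m<N$, the class $e$ is not nef on $X_m$. Otherwise, $\mathcal K_m$ would contain a rational class of slope in $(0,1/N)$. After adding a large multiple of $f$, this class would be ample both on $X_m$ and, by 3.2.2, on $X$. The birational map between them would then be an isomorphism, contradicting $\mathcal K_m\ne\mathcal K_N$.

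Thus, $\mathcal K_N$ is the only cone with two isotropic rays. Suppose that $m,m'<N$ and that an isometry $\psi$ takes $\mathcal K_m$ to $\mathcal K_{m'}$; the sign can be absorbed into $\psi$. Then $\psi f=f$. Hence, $\psi$ preserves $\alpha=x\cdot f$, and $\psi\delta\equiv\pm\delta\bmod f$. It follows that $\psi$ acts on slopes by $s\mapsto k\pm s$ with $k\in\mathbb Z$. Such a map takes a point of $(0,1/2)$ into $(0,1/2)$ only if it is the identity. So the two cones have the same slopes, and $m=m'$. ∎

### 3.5. Proof of 1.4.1–1.4.3

By 3.3.1, the pairs $(X_m,\iota)$ are diffeomorphic. By 3.1.1 and 3.4.1, they are pairwise inequivalent. This remains true up to complex conjugation and automorphisms of $\mathbb Z_d$, which do not affect $(S,\pm\mathcal K)$. The number of pairs is $N-m_0+1$. It is at least $(n+2)/2$, and it equals $(n+3)/2$ for odd $n$.

The action on $A$ is free, so the cycle of an invariant subscheme is a sum of $N/d$ orbits. The $E$-component of its sum is $(N/2)a$ for $d=2$ and $(N/3)(2+\rho)a$ for $d=3$. One can choose $a$ so that this element is nonzero, and then the action on $X$, hence on every $X_m$, is free. If $a=0$, there are fixed points. This proves Theorem 1.4.2.

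Corollary 1.4.3 follows by passing to the quotients, since a deformation of $X_m/\iota$ lifts to an equivariant deformation of its universal cover. The fourfolds are obtained for $n=2$ and $d=3$.

To prove Theorem 1.4.1, let $d=2$ and choose $x\in\mathcal K_m$. The Ricci-flat Kähler metric on $X_m$ in the class $x$ is $\iota$-invariant. Let $I,J,K$ be a corresponding hyperkähler triple, where $I$ is the original complex structure. Then $\iota^*$ fixes $\omega_I$ and negates $\omega_J$ and $\omega_K$. Hence, $\iota$ is a real structure on $(X_m,J)$, which is again of type $\mathrm{Kum}_n$.

The normalized symplectic form of $(X_m,J)$ is $\omega_I-i\omega_K$, and its real part has class $x$. The set $\mathcal W$ is constant in the twistor family. Thus, the chamber of this real manifold is $\pm\mathcal K_m$, and 3.1.1 and 3.4.1 apply again. The underlying smooth involutions have not changed.

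It remains to arrange projectivity. The lattice $T=H^1(E)\otimes H^1(F)$ has signature $(2,2)$, and every positive plane in $T_{\mathbb R}$ is the period plane of some product $E\times F$. Choose this plane generically among those containing a fixed positive vector $\gamma\in T$. Then no nonzero vector of $T$ is orthogonal to the plane, so $E$ and $F$ are non-isogenous. Choosing $J$ with $[\omega_J]$ proportional to $\gamma$, we make $(X_m,J)$ projective. ∎

## 4. A Calabi–Yau threefold

### 4.1. The family

Let $S_1$ and $S_2$ be the real rational elliptic surfaces $y^2=x(x^2+a_kx+b_k)$, where
$$a_1=2t^2-1,\quad b_1=t^2(t^2-1),\qquad a_2=1+4u-8u^2,\quad b_2=16u^3(u-1).$$
One has $a_1^2-4b_1=1$ and $a_2^2-4b_2=1+8u$. Identify the two bases by $u=t/\lambda$, where $\lambda\in\mathbb C^*$. For $\lambda\ne\pm1,\pm8$, the singular fibers are as follows.

| $t$ | $0$ | $\infty$ | $\pm1$ | $\lambda$ | $-\lambda/8$ |
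|---|---|---|---|---|---|
| $S_1$ | $I_4$ | $I_4$ | $I_2$ | smooth | smooth |
| $S_2$ | $I_6$ | $I_3$ | smooth | $I_2$ | $I_1$ |

Let $\tau_k$ be the translation by the $2$-torsion section $(0,0)$ of $S_k$. Over the zeros of $b_k$, it rotates the cycle of components by a half-turn, without fixed points. On the other singular fibers it fixes each node and acts near it as $-1$.

The fiber product $S_1\times_{\mathbb P^1}S_2$ has $24$ nodes over $t=0$ and $12$ nodes over $t=\infty$. The fixed points of $\tau=(\tau_1,\tau_2)$ are exactly the latter $12$ nodes. We resolve the two groups of nodes differently.

- Over $\infty$, blow up the nodes. Then $\tau$ acts as a reflection along each exceptional quadric.
- Over $0$, number the components $\Theta_i$ ($i\in\mathbb Z_4$) and $\Theta'_j$ ($j\in\mathbb Z_6$) cyclically, starting from the zero sections. Consider the Weil divisor
$$R=\sum_{i,j}(-1)^j\cos(\pi i/2)\;\Theta_i\times\Theta'_j .$$
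Its class in the local class group $\mathbb Z$ of each node is $\pm2$. Hence, $\operatorname{Proj}\bigoplus_k\mathcal O(kR)$ is a projective small resolution of these nodes. The divisor $R$ is invariant under $\tau$ and under complex conjugation.

Let $V_\lambda$ be the resulting threefold, and put $X_\lambda=V_\lambda/\tau$. For $\lambda\ne\pm1,\pm8$, it is smooth and projective. The form
$$\Omega_\lambda=dt\wedge\frac{dx_1}{y_1}\wedge\frac{dx_2}{y_2}$$
descends to a nowhere vanishing $3$-form on $X_\lambda$: its simple zeros along the exceptional quadrics cancel against the ramification.

These threefolds form a projective family over $\mathbb C^*$, defined over $\mathbb R$. At $\lambda=1$ and $\lambda=8$ the total space is smooth, and the projection has only nondegenerate critical points. They come from the products of nodes in $I_2\times I_2$ over $t=1$ and in $I_2\times I_1$ over $t=-1$, respectively.

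**4.1.1. Lemma.** *For $\lambda\ne\pm1,\pm8$, the threefold $X_\lambda$ is simply connected, with $h^{1,1}=37$ and $h^{2,1}=1$. Near each such $\lambda$, the family is the Kuranishi family of $X_\lambda$.*

*Proof.* The fibration $V_\lambda\to\mathbb P^1$ has a section, so $\pi_1(V_\lambda)$ is generated by loops in the two factors of a general fiber. These loops lie in embedded copies of the simply connected surfaces $S_1$ and $S_2$. Thus, $V_\lambda$ is simply connected. So is $X_\lambda$, since $\tau$ has fixed points. In particular, $h^{2,0}=0$.

The fibers of $X_\lambda\to\mathbb P^1$ over $0$ and $\infty$ have $12$ and $24$ components and Euler characteristics $24$ and $48$, respectively. All other fibers are irreducible and have Euler characteristic zero.

The generic fibers of $S_1$ and $S_2$ are not isogenous, since they have different places of bad reduction. They have no complex multiplication, and their Mordell–Weil groups are finite by the Shioda–Tate formula. Hence, the generic fiber of $X_\lambda$ has Picard group of rank two. Therefore,
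$$h^{1,1}=2+1+11+23=37,\qquad 2(h^{1,1}-h^{2,1})=72,$$
and $h^{2,1}=1$.

The Kuranishi space is smooth of dimension one, so it suffices to show that the classifying map is locally injective. Otherwise, there are isomorphisms $X_{\lambda'}\to X_{\lambda''}$ with $\lambda'\ne\lambda''$ that converge to the identity of $X_\lambda$. They preserve the class of the fiber. Hence, they induce Möbius transformations, close to the identity, that match the critical values in the table. Such a transformation fixes $0$, $1$, and $\infty$, and so $\lambda'=\lambda''$, a contradiction. ∎

**4.1.2. Lemma.** *The real threefolds $X_\lambda$, $\lambda\in(0,1)\cup(1,8)$, are all diffeomorphic.*

*Proof.* The Weierstraß fibers of $S_1$ at $t=1$ and of $S_2$ at $u=1$ are $y^2=x^2(x+1)$ and $y^2=x^2(x-3)$. The nodes of an $I_2$ fiber correspond to the two branches of the Weierstraß cubic. Hence, the nodes $p_0,p_1$ of the first $I_2$ are real, and the nodes $q_0,q_1$ of the second are conjugate.

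The involution $\tau$ sends $(p_i,q_j)$ to $(p_{i+1},q_{j+1})$. Thus, $X_1$ has two nodes, indexed by $i+j\bmod2$, and complex conjugation interchanges them. Now apply 2.1.1. ∎

### 4.2. The ends of the two intervals

Call a line $\mathbb C\Omega\subset H^3(X_\lambda;\mathbb C)$ *positive* if $\|\Omega\|^2:=i\int\Omega\wedge\bar\Omega>0$. Trivialize $H^3$ over each of the intervals $(0,1)$ and $(1,8)$. Let $\mathfrak p\colon(1,8)\to\mathcal D$ be the period map to the Griffiths domain of polarized Hodge structures on $H^3$.

**4.2.1. Lemma.**

1. *The map $\mathfrak p$ is a proper real analytic immersion.*
2. *The lines $H^{3,0}(X_\lambda)$, $\lambda\in(1,8)$, lie in a compact set of positive lines.*
3. *As $\lambda\to0^+$, the line $H^{3,0}(X_\lambda)$ converges to a line that is not positive.*

*Proof.* By 4.1.1 and the infinitesimal Torelli theorem, $\mathfrak p$ is an immersion.

Let $\lambda_0=1$ or $8$, and let $v_j$ be the vanishing cycles at $\lambda_0$. The standard local computation at a node gives
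$$\int_{v_j}\Omega_\lambda=c_j(\lambda-\lambda_0)+\dots,\qquad c_j\ne0.$$
Hence, the $v_j$ are rationally nontrivial, and the Picard–Lefschetz monodromy $T$ has infinite order.

By the distance decreasing property of period maps [Gr], the distance between $\mathfrak p(\lambda)$ and $T\mathfrak p(\lambda)$ tends to zero as $\lambda\to\lambda_0$. An accumulation point in $\mathcal D$ would therefore be fixed by $T$. This is impossible, since integral stabilizers are finite. This proves (1).

Near $\lambda_0$, every period of $\Omega_\lambda$ has the form $\phi_1+\phi_2\cdot(\lambda-\lambda_0)\log(\lambda-\lambda_0)$ with $\phi_1,\phi_2$ holomorphic. Thus, the class $[\Omega_\lambda]$ converges. By Fatou's lemma, the value of $\|\cdot\|^2$ on the limit is at least the volume of the smooth part of $X_{\lambda_0}$, which is positive. This proves (2).

To prove (3), let $w_k$ be the area of the fiber of $S_k$ with respect to $|dx/y|^2$. This function is comparable to $\log(1/|t-t_0|)$ near a finite singular value $t_0$, and to $|t|^{-2}\log|t|$ near infinity. Up to a constant factor, $\|\Omega_\lambda\|^2$ is the integral of $w_1(t)\,w_2(t/\lambda)$ over $\mathbb C$. The annulus $2\lambda<|t|<1/2$ contributes a quantity comparable to
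$$\lambda^2\int_{2\lambda}^{1/2}\log(1/r)\,\log(r/\lambda)\,\frac{dr}r ,$$
and the rest contributes $O(\lambda^2|\log\lambda|)$. Hence,
$$\|\Omega_\lambda\|^2\asymp\lambda^2|\log\lambda|^3. \tag{$**$}$$

By the monodromy and regularity theorems, see [Sc], after a substitution $\lambda=q^r$ one has
$$[\Omega_\lambda]=q^k\exp\Bigl(\frac{\log q}{2\pi i}\,\mathcal N\Bigr)\,\omega(q).$$
Here $\mathcal N$ is a real nilpotent operator, skew with respect to the intersection form, and $\omega$ is holomorphic with $\omega(0)\ne0$. Let $j$ be maximal with $\mathcal N^j\omega(0)\ne0$. As $q\to0^+$, the line $H^{3,0}$ converges to the span of $\mathcal N^j\omega(0)$.

If $j\ge1$, this vector is orthogonal to its conjugate, because $\mathcal N^{2j}\omega(0)=0$. If $j=0$ and the limit line were positive, then $\|\Omega_\lambda\|^2\asymp q^{2k}$, contradicting $(**)$. ∎

### 4.3. Proof of Theorem 1.4.4

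The threefolds $X_{1/2}$ and $X_2$ belong to one connected complex family, and by 4.1.2 they are diffeomorphic as real manifolds. We show that they are not deformation equivalent as real manifolds.

Any real Kähler deformation $X'$ of $X_2$ is a Calabi–Yau threefold with $h^{2,1}=1$. Its Kuranishi space is a smooth curve germ with a real structure. Given a marking of $H^3(X')$, the period map embeds the real part of this germ in $\mathcal D$ as an analytic arc. Call the marked threefold $X'$ *tame* if this arc is the germ of $\mathfrak p$ at some point of $(1,8)$. By 4.1.1, $X_2$ is tame.

Consider a marked real Kähler family $X'_s$ over an interval. The fibers near $X'_s$ correspond to real points of the Kuranishi space of $X'_s$. Hence, tameness is an open condition.

It is also closed. Let $s_j\to s$, where $X'_{s_j}$ is tame with parameter $\lambda_j$. The points $\mathfrak p(\lambda_j)$ converge in $\mathcal D$. By 4.2.1(1), we may assume that $\lambda_j\to\lambda\in(1,8)$. Then the arc of $X'_s$ and the arc of $\mathfrak p$ at $\lambda$ share open subarcs arbitrarily close to their common base point. Being analytic, they have the same germ there.

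Now suppose that $X_{1/2}$ is deformation equivalent to $X_2$. Then it is tame for some marking, and so are all $X_\lambda$ with $0<\lambda\le1/2$, for the transported marking. By 4.2.1(2), their lines $H^{3,0}$ stay in a compact set of positive lines. This contradicts 4.2.1(3). ∎

## 5. Quotients of $K3$-surfaces times an elliptic curve

In [DIK1, §6.1], several deformation classes of dihedral actions on $K3$-surfaces are shown to share one homological type, while differing topologically. We use a similar family and show that the topological difference disappears after multiplication by a circle.

### 5.1. The construction

Let $p$ be a generic small real perturbation of the binary form $\operatorname{Re}(u_0+iu_1)^{12}$, and put $p_s=p+s(u_0^2+u_1^2)^6$. For $s=-2$ this form is negative. As $s$ increases to $0$, it acquires a multiple root at six values of $s$. Each time the root is real and double, and a new interval of positivity appears.

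Let $Y_0,\dots,Y_6$ be the $K3$-surfaces $y^2=x^3+p_s$ for values of $s$ in the seven resulting intervals. The dihedral group $G=\langle g,c\rangle$ of order six acts on them: $g$ multiplies $x$ by $\exp(2\pi i/3)$, and $c$ is the complex conjugation. The fixed set of $G$ in $Y_k$ consists of the real part of the zero section and the $k$ ovals of the curve $y^2=p_s$. Thus, it has $k+1$ components.

Let $G$ act on $T=\mathbb C/(\mathbb Z+i\mathbb Z)$ by $g(z)=z+i/3$ and $c(z)=\bar z$. Put
$$M_k=(Y_k\times T)/\langle g\rangle,$$
with the real structure induced by $c$. These are smooth projective threefolds with $3K=0$. They are deformation equivalent over $\mathbb C$, since the complex forms of degree $12$ with simple roots form a connected set.

### 5.2. The diffeomorphisms

**5.2.1. Proposition.** *The real manifolds $M_k$ are diffeomorphic.*

*Proof.* We use the period space $K\Omega$ of pairs $(\mathfrak w,\gamma)$, where $\mathfrak w$ is a positive $3$-subspace of the real span of the $K3$ lattice and $\gamma\in\mathfrak w$ is a unit vector. Let $K\Omega_0$ be the open set where $\mathfrak w$ is orthogonal to no root. It carries a universal family of marked polarized $K3$-surfaces. A homological $G$-action induces an action on $K\Omega_0$, which lifts to this family; see [DIK1, §§4.1–4.3]. The space $K\Omega_0$ is simply connected: it is an $S^2$-bundle over the complement of a locally finite union of codimension three submanifolds in a contractible manifold.

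Between $Y_k$ and $Y_{k+1}$, the surface acquires one singular point, near which the family is $y^2+u^2=x^3+\varepsilon$. After the base change $\varepsilon=w^3$, it admits a simultaneous resolution. This gives a common marking of all fibers, in which $g^*$ and $c^*$ do not depend on $w$.

Polarize the fibers by the class of the zero section plus three elliptic fibers. This class is ample on the Weierstraß models. The period points for real $w\ne0$ are then $G$-fixed points of $K\Omega_0$. As $w\to0$, they converge to a point $P_*\in K\Omega$. The roots orthogonal to $P_*$ are those of the vanishing lattice $A_2$.

None of these roots is $c^*$-invariant. Indeed, for $\varepsilon>0$, let $\mathsf d$ be the real disk $\{x\le0\}$ in the Milnor fiber. The roots are the cycles $g^i\mathsf d-g^j\mathsf d$ with $i\ne j$. The involution $c$ fixes $\mathsf d$ and interchanges $g\mathsf d$ and $g^2\mathsf d$.

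At a $c$-fixed point of $K\Omega$, the anti-invariant part of $\mathfrak w$ under $c^*$ has dimension two. Hence, orthogonality to a non-invariant root has codimension at least two in the fixed set of $c$. It follows that the period points $P_\pm$, for small $w>0$ and $w<0$, are joined by a path in the fixed set of $c$ in $K\Omega_0$. Since $gc$ is conjugate to $c$, they are also joined by a path in the fixed set of $gc$.

Let $S^1=i\mathbb R/i\mathbb Z\subset T$. A fundamental domain of $G$ on $S^1$ is an arc whose ends have stabilizers $\langle c\rangle$ and $\langle gc\rangle$. Consider the product of this arc and $[0,1]$. Map its boundary to $K\Omega_0$ using the two paths and the constants $P_\pm$. By simple connectedness, this map extends to the whole square. We obtain an equivariant homotopy $S^1\times[0,1]\to K\Omega_0$ between the constant maps $P_\pm$, which can be taken smooth.

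Pulling back the universal family, we get a $G$-diffeomorphism $Y_k\times S^1\cong Y_{k+1}\times S^1$. As a $G$-manifold, $T$ is the product of $S^1$ and a circle with trivial action, and the statement follows. ∎

### 5.3. Proof of Theorem 1.4.5

**5.3.1. Lemma.** *Let $W_s$ be a smooth family of compact complex manifolds over an interval. If one member is the product of a $K3$-surface and an elliptic curve, then so are all members.*

*Proof.* The condition is open. Indeed, nearby members are Kähler with $c_1=0$, so their universal covers are products of a $K3$-surface and $\mathbb C$, see [Be]. The fundamental group acts trivially on $H^2$ of the $K3$ factor, and hence trivially on this factor.

To show that the condition is closed, let $W$ be a limit of products $W_j$. By elliptic estimates, suitably normalized holomorphic $1$-forms and vector fields on $W_j$ subconverge smoothly. The limits are a nonzero closed holomorphic $1$-form $\eta$ and a nonzero holomorphic vector field $\xi$ on $W$.

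The periods of $\eta$ do not lie in a real line. Otherwise, the imaginary part of a nonzero multiple of $\eta$ would be the differential of a non-constant pluriharmonic function. Since $b_1=2$, integration of $\eta$ defines a map from $W$ onto an elliptic curve, which is the limit of the projections of $W_j$.

A regular fiber of this map is diffeomorphic to a $K3$-surface. Hence, it is a $K3$-surface [FM] and has no nonzero vector fields. Therefore, the constant $\eta(\xi)$ is not zero, and the flow of $\xi$ makes $W$ a flat holomorphic bundle with $K3$ fibers. Its monodromy is trivial in cohomology, and hence trivial. ∎

Now consider a real family of compact complex manifolds containing some $M_k$. The kernel of the action of $\pi_1$ on $H^2$ of the universal cover defines a family of triple covers $W_s$. The lifts of the identity and of the real structure form a group isomorphic to $G$.

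By 5.3.1, each $W_s$ is a product. Its $K3$ factor is the orbit space of the holomorphic vector field, which is unique up to scale and depends smoothly on $s$. Hence, the $K3$ factors form a smooth $G$-equivariant family.

The number of components of the fixed set of $G$ in the $K3$ factor is therefore constant along any chain of such families. For $M_k$ it equals $k+1$. Together with 5.2.1, this proves the theorem. ∎

## References

[AV] E. Amerik, M. Verbitsky, *Rational curves on hyperkähler manifolds*, Int. Math. Res. Not. (2015); arXiv:1401.0479.

[Be] A. Beauville, *Variétés kähleriennes dont la première classe de Chern est nulle*, J. Differential Geom. 18 (1983).

[BCHM] C. Birkar, P. Cascini, C. Hacon, J. McKernan, *Existence of minimal models for varieties of log general type*, J. Amer. Math. Soc. 23 (2010).

[BNS] S. Boissière, M. Nieper-Wißkirchen, A. Sarti, *Higher dimensional Enriques varieties and automorphisms of generalized Kummer varieties*, J. Math. Pures Appl. 95 (2011).

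[CCC] C. Camere, Al. Cattaneo, An. Cattaneo, *Non-symplectic involutions on manifolds of $K3^{[n]}$-type*, arXiv:1902.05397.

[DIK1] A. Degtyarev, I. Itenberg, V. Kharlamov, *Finiteness and quasi-simplicity for symmetric $K3$-surfaces*, Duke Math. J. 122 (2004); arXiv:math/0207057.

[DIK2] A. Degtyarev, I. Itenberg, V. Kharlamov, *Deformation finiteness for real hyperkähler manifolds*, Mosc. Math. J. 7 (2007); arXiv:math/0606311.

[FM] R. Friedman, J. Morgan, *Smooth four-manifolds and complex surfaces*, Springer, 1994.

[Gr] P. Griffiths, *Periods of integrals on algebraic manifolds, III*, Publ. Math. IHÉS 38 (1970).

[Hu] D. Huybrechts, *Compact hyperkähler manifolds: basic results*, Invent. Math. 135 (1999).

[Jo] M. Joumaah, *Non-symplectic involutions of irreducible symplectic manifolds of $K3^{[n]}$-type*, Math. Z. 283 (2016); arXiv:1403.0554.

[KK] V. Kharlamov, Vik. Kulikov, *Surfaces with DIF ≠ DEF real structures*, Izv. Math. 70 (2006); arXiv:math/0507059.

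[Ma] D. Matsushita, *Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds*, Math. Res. Lett. 7 (2000).

[Na1] Y. Namikawa, *Deformation theory of singular symplectic $n$-folds*, Math. Ann. 319 (2001); arXiv:math/0010113.

[Na2] Y. Namikawa, *On deformations of $\mathbb Q$-factorial symplectic varieties*, J. Reine Angew. Math. 599 (2006); arXiv:math/0506534.

[Ni] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).

[OS] K. Oguiso, S. Schröer, *Enriques manifolds*, J. Reine Angew. Math. 661 (2011).

[OW] H. Ohashi, M. Wandel, *Non-natural non-symplectic involutions on symplectic manifolds of $K3^{[2]}$-type*, arXiv:1305.6353.

[Sc] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).

[Sch] C. Schoen, *On fiber products of rational elliptic surfaces with section*, Math. Z. 197 (1988).

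[Yo] K. Yoshioka, *Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface*, Adv. Stud. Pure Math. 69 (2016).
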